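\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\sym}{\operatorname{sym}}

\begin{document}

\begin{center}
{\bf ON DEFECT FORMATION BEYOND THE KIBBLE ESTIMATE IN PHASE
TRANSITIONS WITH A COMPATIBILITY CONSTRAINT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\bf Abstract} We prove that the Kibble count of one defect per correlation
volume is too low, by a power of the correlation length $R$, when the order
parameter is tied to massless fields by strain compatibility or by a Gauss law.
The bounds hold for every dynamics and use no boundary condition. In a crystal
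the defect density is at least of order $R^{-1-\kappa}$ rather than $R^{-2}$,
with $\kappa\to0$ as the tolerated strain goes to zero. With two variants the
least residual energy density is of order $R^{-2L/(2L+1)}$ rather than $R^{-1}$,
where $L$ is read off from the constraint. In the cubic to tetragonal transition
it is of order $R^{-1/2}$. Explicit states show that the last two exponents are
optimal and that the first is optimal up to $\kappa$.

\bigskip\bigskip

A system driven through a symmetry breaking transition in a finite time orders
only locally, and the mismatch between its ordered regions survives as a network
of defects. Vortices in superfluids, walls in ferroelectrics, twins in martensites
and dislocations in crystals arise in this way, and the same reasoning is applied
to the early Universe. The standard count is due to Kibble and Zurek \cite{KZ}. If
the vacuum is correlated over a length $R$, defects of codimension $D$ are expected
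with density $R^{-D}$, and homotopy decides which $D$ occur. This gives $R^{-1}$ for
domain walls. For a crystal, whose vacuum manifold is connected, it gives $R^{-2}$.

Alfinito, Romei and Vitiello \cite{ARV} looked for a model independent basis for
defect formation. They traced defects to singular condensates of Nambu-Goldstone
bosons and argued that the conditions for such singularities are met in transitions
with a gauge field. They also found that a boundary gives the massless mode an
infrared cutoff, whose inverse they identified with the size of the domain or
defect. Their argument explains why defects can form, and leaves several questions
open. How many must form? Can a well designed process always bring their density
down to the Kibble value? Is the domain size really the cutoff length?

We answer these questions for three classes of transitions. Let $n$ be the defect
density and $E$ the energy density of the long range elastic or electric field, in
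microscopic units. Our main results are the following.

i) In a crystal, in any dimension $d\ge2$ and with dislocations and disclinations
allowed, $n\ge cR^{-1-\kappa}$ however the tolerated strain is distributed.
Moreover $n+E\ge c/R$.

ii) For two variants coupled to a linear constraint, $E\,(nR)^{2L}\ge c$. The least
value of $n+E$ is of order $R^{-2L/(2L+1)}$. This is $R^{-2/3}$ for a uniaxial
ferroelectric, and $R^{-2/3}$ or $R^{-4/5}$ for a ferroelastic.

iii) In the cubic to tetragonal transition, $nE\ge c/R$. The least value of $n+E$ is
of order $R^{-1/2}$.

Let us indicate the closest earlier work. Kibble and Weinberg \cite{KW} showed that
causality bounds on defects need care, and Hindmarsh and Rajantie \cite{HR} found
that a gauge field can add vortices by trapping thermal flux. Neither mechanism is
used here. Polycrystals are seen in quenches of colloidal layers \cite{coll}, and
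homotopy is known to be an imperfect guide for crystals \cite{Mermin}. Result i)
builds on geometric rigidity \cite{FJM} and its extension to dislocations
\cite{MSZ,CG}. These estimates need a single valued lattice frame, which
disclinations destroy. Surface energies of atomistic polycrystals have been derived
for rigid grains \cite{KrZ}, whereas we allow strain. The exponents in ii) and iii)
are known for {\it finite samples with a boundary}, from the theory of domain
branching \cite{KM,CC,RRTT,RT}, and we borrow from it the localization in Fourier
space and the branched patterns. What we add is that the decay of correlations alone
enforces these exponents in the bulk, and that homogeneous states with a finite
horizon attain them. To our knowledge the statements i)--iii) are new. Two
constructions needed in the proofs are placed in the Appendices.

We first fix the framework. Space has dimension $d\ge2$, and $R\ge1$. Positive
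constants $c,C$ depend on the model, but not on $R$ or on the state. A state is a
translation invariant probability law for the configuration at a given time, with
expectation $\lan\cdot\ran$. Quantum states are included, since the configuration
variables commute at equal times. For an order parameter $\psi$ with $|\psi|\le1$
write
$$
\Gamma(x)=\lan\psi(0)\cdot\psi(x)\ran=\int e^{ik\cdot x}\,dS(k),\qquad S\ge0 .
$$
All that we use about the dynamics is
\be\label{H}
|\Gamma(x)|\le\vartheta\qquad\mbox{for }|x|\ge R ,
\ee
with a constant $\vartheta$ specified in each case. If the initial state and the
evolution are symmetric, then $\lan\psi\ran=0$. If also the initial state is
uncorrelated beyond $\xi_0$ and signals travel with speed at most $v_s$, then at time
$t$ Eq.~(\ref{H}) holds with $\vartheta=0$ and $R=\xi_0+2v_st$, up to a microscopic
length. For quantum lattice systems it holds with exponentially small $\vartheta$
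\cite{BHV}. Any shorter $R$ satisfying (\ref{H}), such as a freeze-out length, may be
used instead.

\medskip

We begin with the point i). Let $\Lambda$ be a Bravais lattice with shortest vector
of length one, and $H\subset SO(d)$ its finite group of rotations. Fix a radius $\rho$
as in Appendix A and a small strain tolerance $\delta$. Call $x$ {\it crystalline} if
the atoms in the ball $B(x,\rho)$ can be given distinct labels $\lambda\in\Lambda$ so
that
$$
|y_\lambda-T\lambda|\le m\le\delta
$$
for some proper rigid motion $T$, with every $\lambda$ such that
$T\lambda\in B(x,\rho-1)$ being used. Here $y_\lambda$ is the position of the atom. Let
$m(x)$ be the infimum of such $m$. All other points are {\it defective}. We let $n$ be
the probability that the origin is defective, and $E$ the expectation of $m(0)^2$
restricted to the event that it is crystalline.

In Appendix A we construct smooth lattice coordinates $\varphi$ within distance
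$2\sqrt d$ of each crystalline point $z$. The frame $\beta=\nabla\varphi$ is defined up
to left multiplication by an element of $H$. With $\ep=\beta^T\beta-1$ it satisfies
\be\label{frame}
\curl\beta=0,\qquad \det\beta>0,\qquad |\ep|+|\nabla\beta|\le Cm(z).
\ee
Choose an orthogonal representation $\mathcal D$ of $SO(d)$ without invariant vectors,
and a unit vector $v_0$ with stabilizer exactly $H$. They exist by the Mostow-Palais
theorem \cite{MP}. Put $f(\beta)=\mathcal D(O^{-1})v_0$, where $O$ is the rotation in
the polar decomposition of $\beta$. Then $f$ is $H$-invariant, $|f|=1$, and $f$ embeds
$H\backslash SO(d)$ smoothly. The order parameter is $\psi=f(\beta)$ at crystalline
points and $\psi=0$ elsewhere. For the triangular lattice one may take the usual
$e^{6i\theta}$.

{\it There is $\delta_0>0$ such that for $\delta\le\delta_0$ every state obeying
(\ref{H}) with $\vartheta=1/2$ satisfies}
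\be\label{res1}
n+E\ge\frac cR,\qquad n\ge c_\delta\,R^{-1-\kappa},\qquad
\kappa\le C\,\frac{\log\log(1/\delta)}{\log(1/\delta)} .
\ee
{\it For large $R$ there are rotation invariant states, independent over distances
larger than $R$, with $n+E\le C/R$.}

The states are given in Appendix B. For the lower bounds we need

(a) to express the variation of the orientation through strain and singularities, in
a form that remains single valued around disclinations, and

(b) to remove the contribution of the strain, one range of scales at a time.

For (a), let $\beta$ be any smooth field close to $SO(d)$, defined modulo $H$. The
matrix $\beta^T\pa_k\beta$ has symmetric part $\frac12\pa_k\ep$. Permuting indices, as
in the formula for the Christoffel symbols, gives
$$
2(\beta^T\pa_k\beta)_{lj}=\pa_k\ep_{lj}+\pa_j\ep_{lk}-\pa_l\ep_{kj}+O(|\curl\beta|).
$$
Up to $O(|\curl\beta|)$, therefore, $\pa_kf(\beta)$ is a linear combination of first
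derivatives of $\ep$. The coefficients are entries of $\beta^{-1}\pa f/\pa\beta$, which
are smooth $H$-invariant functions of $\beta$. Let $0\le\zeta\le1$ be a smooth cutoff
supported where $\beta$ is defined. By the product rule, $h=\zeta f(\beta)$ satisfies
\be\label{ent}
\begin{gathered}
\pa_kh=\pa_jF_{jk}+\mu_k,\\
|F|\le C\zeta|\ep|,\qquad
|\mu|\le C\zeta\,(|\ep||\nabla\beta|+|\curl\beta|)+C|\nabla\zeta| .
\end{gathered}
\ee
Every term is single valued. Identities with such a quadratic remainder are familiar
from the entropy method for eikonal problems \cite{JK}.

Write $[\,\cdot\,]_\Omega$ for the spatial mean over a cube $\Omega$ of side $r$. Then
(\ref{ent}) implies
\be\label{poin}
\big[\,|h-[h]_\Omega|\,\big]_\Omega\le C\,[\,|F|^2]_\Omega^{1/2}+Cr\,[\,|\mu|\,]_\Omega .
\ee
Indeed, for $|w|\le1$, Bogovskii's theorem \cite{Bog} provides a field $X$ vanishing on
$\pa\Omega$ with ${\rm div}X=w-[w]_\Omega$ and $[\,|\nabla X|^{2d}]_\Omega\le C$. By the
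Sobolev inequality $|X|\le Cr$. Testing (\ref{ent}) against $X$ gives (\ref{poin}).

Consider now the dyadic cubes $Q$ of side $1,2,4,\dots$, and let $2Q$, $3Q$ be their
concentric dilates. A unit cube is {\it regular} if it contains a crystalline point. Put
$\tilde\psi=f(\beta)$ on regular cubes and $\tilde\psi=0$ on the others. A cube $Q$ is
{\it ordered} if there is a rotation $O_Q$ with
$$
\big[\,|\tilde\psi-f(O_Q)|\,\big]_{3Q}\le\eta .
$$
The constant $\eta<3^{-d}$ is small, depending only on the model, and $\delta_0$ is
chosen much smaller. Let $P_r$ be the probability that a given cube of side $r$ is not
ordered. We record three facts.

First, by (\ref{frame}) a unit cube $Q$ is ordered exactly when all unit cubes in $3Q$
are regular. In that case a branch of $\beta$ stays within $C\eta$ of $O_Q$ on $3Q$. In
particular $P_1\le3^dn$.

Second, $Q$ is ordered if at least half of $3Q$ is regular and $\tilde\psi$ is within
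$\eta/3$ of a constant in the mean over $3Q$. For then $\tilde\psi$ is within $2\eta/3$ of
that constant at some regular point, which provides $O_Q$.

Third, we may assume $n\le1/50$, and then
\be\label{top}
P_r\ge1/9\qquad\mbox{for some dyadic } r\le CR .
\ee
In fact (\ref{H}) gives $\lan|[\psi]_{3Q}|^2\ran\le\frac12+C(R/r)^d\le0.6$ when $r/R$ is
a large constant. Hence $\lan|[\tilde\psi]_{3Q}|\ran\le\sqrt{0.6}+n\le0.8$, whereas
$|[\tilde\psi]_{3Q}|\ge0.9$ for an ordered cube.

The first inequality in (\ref{res1}) now follows. For a regular unit cube let $m_Q$ be
the infimum of $m$ over its crystalline points, and put $m_Q=1$ otherwise. Then
$\lan m_Q^2\ran\le C(n+E)$. Take a smooth partition of unity $\zeta_Q$ subordinate to the
cubes $2Q$, and let $\zeta$ be the sum over regular $Q$. By (\ref{frame}) and
(\ref{ent}), each of $|F|^2$, $|\mu|$ and $|\tilde\psi-h|$ is bounded by $C\sum m_Q^2$,
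summed over the nearby unit cubes. By (\ref{poin}), the second fact and Markov's
inequality, $P_r\le Cr(n+E)$. Comparison with (\ref{top}) gives $n+E\ge c/R$.

We turn to (b). The difficulty is that $E$ may be of order $\delta^2$, independently of
$R$. For a cube $Q$ of side $s$ define
$$
\sigma(Q)=\sum_{Q'}\Big(\frac{{\rm side}(Q')}{s}\Big)^{d-1},
$$
where $Q'$ runs over the cubes in $3Q$ of side at most $s$ that are not ordered.
Counting cubes gives
\be\label{B}
\lan\sigma(Q)\ran=3^d\,s\,B_s,\qquad B_s\equiv\sum_{{\rm dyadic}\ s'\le s}\frac{P_{s'}}{s'} .
\ee

Suppose $\sigma(Q)<1$, so that all cubes of side $s$ in $3Q$ are ordered. We construct a
single valued frame on $3Q$. Fix once a class $HO_{Q'}$ for each ordered cube. If two
ordered cubes touch and have equal side, or if one is a dyadic child of the other, their
triples overlap in a fixed fraction of their volumes. Their classes are then within
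$C_0\eta$ of each other. We take $\eta$ so small that distinct elements of a class are
more than $10C_0\eta$ apart.

Fix a representative $O_Q$, and give each cube of side $s$ in $3Q$ the representative
nearest to it. Then descend through the dyadic generations. Stop at each cube that is
not ordered, and give each ordered child the representative nearest to that of its
parent. Touching cubes of equal side receive representatives within $C_0\eta$ of each
other. This follows by induction: their parents touch or coincide, so the distance is at
most $3C_0\eta$, and it must then be the distance between the classes.

On each unit cube reached, let $\tilde\beta$ be the branch of $\beta$ nearest to its
representative. These branches agree across common faces. Put $\tilde\beta=0$ on the
stopping cubes. These fill a fraction at most $\sigma(Q)^{d/(d-1)}$ of $3Q$, and
$\curl\tilde\beta$ is carried by their boundaries, so
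$|\curl\tilde\beta|(3Q)\le C\sigma(Q)s^{d-1}$.

We use the following theorem \cite{CG} (\cite{MSZ} for $d=2$). If $\tilde\beta$ is an
integrable matrix field on a cube and its curl is a finite measure, there is a rotation
$O$ with
$$
\|\tilde\beta-O\|_{L^{d/(d-1)}}\le
C\,\|\dist(\tilde\beta,SO(d))\|_{L^{d/(d-1)}}+C\,|\curl\tilde\beta| ,
$$
where the last term is the total mass. The constant is scale invariant. It follows that
$[\,|\tilde\beta-O|\,]_{3Q}\le C(\delta+\sigma(Q))$. Let $\beta_s$ be $\tilde\beta$
smoothed with a fixed kernel scaled to radius $s/2$. On $2Q$ we obtain
\be\label{coarse}
|\beta_s-O|+s|\nabla\beta_s|\le C(\delta+\sigma(Q)),\qquad
s\,|\curl\beta_s|\le C\sigma(Q).
\ee
{\it The strain of the smoothed frame has not grown with the number of scales below
$s$.} The construction is covariant under $H$, so the fields $\beta_s$ built for
neighbouring cubes agree modulo $H$.

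Choose a constant $\sigma_0<1$ so small that, by (\ref{coarse}), $\beta_s$ is close to
$SO(d)$ when $\sigma(Q)\le\sigma_0$. Take a partition of unity at scale $s$, and let
$\zeta$ be the sum of $\zeta_Q$ over these cubes. Let $\hat\sigma(x)$ be the sum of
$\min(1,\sigma(Q))$ over the cubes of side $s$ with $x\in2Q$. Then
$1-\zeta+s|\nabla\zeta|\le C\hat\sigma$, and (\ref{ent}) for $h=\zeta f(\beta_s)$ gives
$$
|F|^2+s|\mu|\le C(\delta^2+\hat\sigma).
$$
On each cube $Q$ of side $s$ we also have
$[\,|\tilde\psi-h|\,]_Q\le C(\delta+[\hat\sigma]_Q)$. This is trivial if
$\sigma(Q)>\sigma_0$. Otherwise it holds because $\tilde\beta$ is a branch of $\beta$ off
the stopping cubes, and both $\tilde\beta$ and $\beta_s$ are close to $O$ in the mean.

Let $\Omega$ be the triple of a dyadic cube of side $r>s$, and
$\bar\sigma=[\hat\sigma]_\Omega$. The irregular fraction of $\Omega$ is at most
$C\bar\sigma$, and (\ref{poin}) yields
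$$
\big[\,|\tilde\psi-[h]_\Omega|\,\big]_\Omega\le
C\Big(\delta+\bar\sigma^{1/2}+\frac rs\,(\delta^2+\bar\sigma)\Big).
$$
Let $M$ be the largest power of two not exceeding $1/\delta$. For $r\le Ms$ the terms
containing $\delta$ add up to at most $2C\delta$, which is much smaller than $\eta$. By
the second fact, the cube is ordered unless $(r/s)\bar\sigma\ge c$. Markov's inequality
and (\ref{B}) give
$$
P_r\le C\,r\,B_s\quad(s<r\le Ms),\qquad\mbox{hence}\qquad
B_{Ms}\le(1+C\log M)\,B_s ,
$$
with $C$ independent of $\delta$. Iterating from $B_1\le3^dn$, we find
$$
\frac{P_r}{r}\le B_r\le C_\delta\,n\,r^\kappa,\qquad
\kappa=\frac{\log(1+C\log M)}{\log M}.
$$
Together with (\ref{top}) this proves the second inequality in (\ref{res1}), and
result i) is established.

\medskip

We pass to the point ii). The order parameter is now $\chi=\pm1$, and $n$ is the mean
wall area per unit volume. It is coupled to a vector valued field $v$ by
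$$
E=\lan|v-\chi b|^2\ran,\qquad A(\pa)v=0 .
$$
Here $b$ is a fixed vector, and $A(k)$ is a matrix of real homogeneous polynomials of
degree $q$, with constant rank for $k\ne0$. Projecting each Fourier mode on the kernel of
$A(k)$ shows that the least $E$ at given $\chi$ is $\int W\,dS$, where $W(0)=0$ and
\be\label{W}
W(k)=\dist(b,\ker A(k))^2\asymp\frac{|p(k)|^2}{|k|^{2q}},\qquad p(k)=A(k)b .
\ee
The sign $\asymp$ means that the ratio lies between two positive constants. We assume
that $p$ is not identically zero and has a real zero $k\ne0$, so that stress free or
uncharged walls exist. Let $L\ge1$ be the highest order of such a zero, and put
$\gamma=2L/(2L+1)$.

{\it Every state obeying (\ref{H}) with $\vartheta=0$ satisfies}
\be\label{res2}
E\,(nR)^{2L}\ge c,\qquad\mbox{and hence}\qquad n+E\ge cR^{-\gamma}.
\ee
{\it The same holds for a small constant $\vartheta>0$ if}
\be\label{flat}
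W(k)\ge c\,\big(\dist(k,Z)/|k|\big)^{2L}
\ee
{\it for some finite union $Z$ of proper linear subspaces. For large $R$ there are states
with $n+E\le CR^{-\gamma}$ in which $\chi$ is symmetric under $\chi\to-\chi$ and
independent over distances larger than $R$.}

For a uniaxial ferroelectric, $v$ is the electric displacement and the constraint is the
Gauss law. Then $W=(k\cdot b)^2/|k|^2$ and $L=1$. For a ferroelastic, $v$ is the strain,
the constraint is Saint-Venant compatibility, and $b=\sym(a\otimes\nu)$. Then
$W\asymp|a_\perp|^2|\nu_\perp|^2$, where $\perp$ denotes the component normal to $k$.
Thus $L=1$ unless $a$ is parallel to $\nu$, in which case $L=2$. All these examples
satisfy (\ref{flat}), so weak dipolar or elastic tails in $\Gamma$ do no harm.

The proof rests on two properties of $S$, valid for any piecewise constant $\psi$ with
$|\psi|\le1$. A segment of length $|x|$ meets on average at most $n|x|$ walls, so
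$\int(1-\cos k\cdot x)\,dS\le2n|x|$. Averaging over a Gaussian $x$ of size $1/K$ gives
\be\label{high}
S(|k|>K)\le Cn/K .
\ee
Next, let $\nu$ be a unit vector and $N$ a positive integer. By (\ref{H}), the integral of
$|N^{-1}\sum_{l=1}^Ne^{ilR\nu\cdot k}|^2$ against $S$ is at most $1/N+\vartheta$. The
integrand is at least $\cos^21>1/4$ when $NR|\nu\cdot k|\le2$. Therefore
\be\label{slab}
S\big(|\nu\cdot k|\le2/(NR)\big)\le4\,(1/N+\vartheta).
\ee
{\it Thus a finite correlation length cuts off every component of the momentum at order
$1/R$}, as a boundary does in \cite{ARV}.

For $\chi$ the total mass of $S$ is one. Choose $K=Cn$ so that the mass in (\ref{high}) is
at most $1/4$. If (\ref{flat}) holds with $J$ subspaces, enclose each in a hyperplane and
use (\ref{slab}) with $N=32J$ and $\vartheta\le1/N$. The slabs carry mass at most $1/4$. On
the remaining half of the mass $W\ge c(KR)^{-2L}$, which proves (\ref{res2}).

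For a general symbol and $\vartheta=0$ we replace the slabs by
$$
Y=\big\{k:\ |p(k)|\le\tau R^{-L}(|k|+1/R)^{q-L}\big\},
$$
and argue in the spirit of H\"ormander's inequality for functions of bounded support
\cite{Hor}. Homogeneity, compactness of the sphere and the definition of $L$ give, for
every $k_0$,
$$
\sup_{B(k_0,1/R)}|p|\asymp\sum_{l=0}^q|\nabla^lp(k_0)|\,R^{-l}
\ge cR^{-L}(|k_0|+1/R)^{q-L}.
$$
Polynomials of degree at most $q$ with supremum one on the unit ball form a compact family,
and each vanishes only on a null set. So $Y$ fills a fraction at most $o(\tau)$ of every
ball of radius $1/R$, where $o(\tau)$ denotes a quantity tending to zero with $\tau$,
uniformly in $k_0$ and $R$. Let $\phi$ be a Schwartz function whose Fourier transform
equals one on the unit ball. Since $\Gamma$ vanishes for $|x|\ge R$, we have
$S=S*R^d\phi(R\,\cdot)$. Hence
$$
S(Y)\le\sup_{k'}\int_YR^d|\phi(R(k-k'))|\,dk\le C\,o(\tau)\le1/4
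$$
for a small fixed $\tau$. For $k\notin Y$ with $|k|\le K$, Eq.~(\ref{W}) and $q\ge L$ give
$W\ge c(KR)^{-2L}$. This proves (\ref{res2}) in general. The optimal states are in
Appendix B.

Two consequences are worth stating. A state with the Kibble density $n\le C/R$ keeps a
field energy $E\ge c$, which does not decrease as the transition is made slower. A state
with $n+E\le CR^{-\gamma}$ has $n\asymp R^{-\gamma}$. {\it Its domains have width of order
$R^\gamma$, much smaller than the cutoff length $R$.}

\medskip

We come to the point iii), in $d=3$. The three tetragonal variants have strains
$U_j=3\,{\bf e}_j\otimes{\bf e}_j-1$. Let $\psi_j+\frac13$ be the indicator function of the
variant $j$, so that $\sum_j\psi_j=0$ and cubic symmetry gives $\lan\psi_j\ran=0$. With $v$
a compatible strain, the elastic energy is
$$
E=\lan|v-3\,{\rm diag}(\psi_1,\psi_2,\psi_3)|^2\ran .
$$

{\it There is $\vartheta>0$ such that every state in which the three $\psi_j$ obey
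(\ref{H}) satisfies}
\be\label{res3}
nE\ge c/R,\qquad\mbox{and hence}\qquad n+E\ge cR^{-1/2}.
\ee
{\it For large $R$ there are states with cubic symmetry, independent over distances larger
than $R$, with $n+E\le CR^{-1/2}$.}

The proof adapts the two step localization of \cite{RT} and the cubic cancellation of
\cite{KKO}. Let $S_j$ be the spectrum of $\psi_j$. Let $Z_{ij}$ be the pair of lines spanned
by ${\bf e}_i\pm{\bf e}_j$, and $Z_j$ the four lines involving the index $j$. The
Saint-Venant equations express
$$
\pa_2\pa_3\psi_1,\qquad \pa_2^2\psi_1+\pa_1^2\psi_2,\qquad \pa_3^2\psi_1+\pa_1^2\psi_3
$$
as second derivatives of the elastic strain. The sum of the last two is
$(\pa_2^2+\pa_3^2-\pa_1^2)\psi_1$. On the unit sphere, $k_2k_3$ and $k_2^2+k_3^2-k_1^2$ vanish
together exactly on $Z_1$, and their gradients are independent there. Thus, as in \cite{KKO},
\be\label{cone}
\int_{k\ne0}\frac{\dist(k,Z_j)^2}{|k|^2}\,dS_j\le CE\qquad(j=1,2,3).
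\ee

We claim that there is an absolute constant $\tau>0$ such that, for every $r>0$, the
conditions
\be\label{no}
S_j(\dist(k,Z_j)>r)\le\tau,\qquad S_j(|k|\le40r)\le\tau\qquad(j=1,2,3)
\ee
cannot all hold. Suppose they do. Let $0\le\phi\le1$ be smooth, equal to one on $[0,1]$ and
to zero on $[2,\infty)$. For each of the six lines $\ell$ define the filter
$$
t_\ell(k)=\phi\big(\dist(k,\ell)/r\big)\,\big(1-\phi(|k|/20r)\big).
$$
It acts by convolution with a measure of total variation at most $C$. Distinct lines make
an angle of at least $60^\circ$. Hence the filters have disjoint supports, and the support of
$t_\ell$ is farther than $r$ from every other line.

Write $\approx$ for equality up to $C\sqrt\tau$ in root mean square. By (\ref{no}),
$\psi_j\approx\sum_{\ell\subset Z_j}t_\ell\psi_j$. For $\ell\subset Z_{12}$ we also have
$t_\ell\psi_3\approx0$, hence $t_\ell\psi_2\approx-t_\ell\psi_1$, and likewise cyclically. Put
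$g_3=\sum_{\ell\subset Z_{12}}t_\ell\psi_1$ and define $g_1,g_2$ by cyclic permutation. These
fields are bounded by $C$, and
$$
\psi_1\approx g_3-g_2,\qquad\psi_2\approx g_1-g_3,\qquad\psi_3\approx g_2-g_1 .
$$
In the product of the three right hand sides the terms $g_1g_2g_3$ cancel. What remains is a
sum of terms $\pm g_i^2g_j$ with $i\ne j$. The spectrum of $g_i^2$ lies in $|k_i|\le4r$, and
that of $g_j$ lies in $|k_i|\ge10r$. So each such term has zero expectation, and
$|\lan\psi_1\psi_2\psi_3\ran|\le C\sqrt\tau$. But $\psi_1\psi_2\psi_3=2/27$ at every point.
This is a contradiction for small $\tau$, and the claim follows.

We may assume $n,E>0$, since (\ref{high}) and (\ref{cone}) remain true when $n$ and $E$ are
increased. By (\ref{high}), the mass beyond $K=Cn$ is at most $\tau/2$. By (\ref{cone}), there
is a constant $C_1$ such that, for any $K'$, the region $|k|\le K'$,
$\dist(k,Z_j)>C_1K'\sqrt E$ has mass at most $\tau/2$. Hence the first condition in (\ref{no})
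holds with $r=C_1K\sqrt E$, and so $S_j(|k|\le40r)>\tau$ for some $j$. Taking now $K'=40r$, we
obtain
$$
S_j\big(\dist(k,Z_j)\le40\,C_1^2KE\big)\ge\tau/2 .
$$
Choose $N$ and $\vartheta$ with $16(1/N+\vartheta)<\tau/2$, and apply (\ref{slab}) to four planes
containing the lines of $Z_j$. This forces $40\,C_1^2KE>2/(NR)$, which is (\ref{res3}).

\medskip

In conclusion, symmetry and a finite horizon, combined with a compatibility condition or a
Gauss law, force more defects or more stored energy than homotopy predicts. No choice of
dynamics avoids this. The correlation length acts on the massless field as a boundary would,
but it is not in general the width of the domains.

Some limits should be kept in mind. In i), a point counts as defective also when its strain
exceeds $\delta$, and we have not shown that $\kappa$ can be set to zero. In ii) and iii) the
field theory is linear and the walls are sharp and coherent. Free charges and plastic slip,
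which relax the constraint, are excluded. We prove that optimal states exist, not that a given
quench produces them. Finally, our results do not change the count of vortices in the Abelian
Higgs model, the main example of \cite{ARV}.

\newpage

{\it Appendix A. Lattice coordinates in a strained crystal}

\vspace{0.5cm}

Take $\rho\ge40\sqrt d$ so large that every ball of radius $\rho/10$ contains a closed unit cell
of $\Lambda$. Let $w\ge0$ be smooth, supported in $B(0,\rho/2)$ and equal to one on
$B(0,\rho/4)$. Let $z$ be crystalline, with labels $\lambda$, motion $T$ and error $m$. For
$|x-z|\le2\sqrt d$ define $\varphi(x)$ as the value at $x$ of the affine map $\Phi$ that minimizes
$$
\sum_\lambda w(y_\lambda-x)\,|\Phi(y_\lambda)-\lambda|^2 .
$$
The atoms that enter are all labelled, their number is bounded, and they include a slightly
displaced unit cell. The normal equations are therefore uniformly invertible, and $\varphi$ is
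smooth. It depends linearly on the labels and reproduces affine data exactly. Since
$\lambda=T^{-1}y_\lambda+O(m)$, the difference $\varphi-T^{-1}$ and its first two derivatives are
$O(m)$. This gives (\ref{frame}).

Consider two admissible labellings of the atoms entering $\varphi(x)$, possibly coming from
different points $z$. They are related by a map between finite subsets of $\Lambda$ which is
within $2\delta$ of a proper rigid motion. Up to lattice translations there are only finitely many
candidates for this map. For small $\delta$ it is therefore exactly the restriction of a proper
rigid motion. Its domain contains a unit cell, so the motion preserves $\Lambda$. Thus $\varphi$
changes by a rotation in $H$ and a lattice translation, and $\beta$ is well defined modulo $H$.

\bigskip\bigskip

{\it Appendix B. Homogeneous states that attain the bounds}

\vspace{0.5cm}

Say that a translation invariant random partition has {\it fineness} $N$ if, for all $r>0$, the
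origin lies within $r$ of the cell boundaries with probability at most $Nr$. For the piecewise
Lipschitz boundaries used below, the wall density is then at most $CN$.

We start from Matheron's dead leaves partition \cite{Math}. Balls of radius $R/8$ arrive as a
Poisson process in space and positive time, and each point belongs to the first ball that covers
it. The first ball to meet $B(0,r)$ fails to cover it with probability at most $Cr/R$, so the
fineness is $C/R$. The cell of a point is determined by the balls centred within $3R/8$ of it.
If each cell is filled using only its shape, its ball and an independent random mark, regions
more than $3R/4$ apart are independent.

For i), fill each cell with a copy of $\Lambda$ centred on its ball and rotated at random. Then
$m=0$ farther than $\rho$ from the boundaries, and $n+E\le C/R$.

For ii) and iii) we use branched patterns of Kohn-M\"uller type \cite{KM,RRTT}. Write points as
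$(x,y)$ with $y$ one coordinate. Let $\omega$ be a step function on $(0,1)$ orthogonal to the
polynomials of degree less than $L$. Its $L$-fold primitive $G$, started at $0$, is supported in
$[0,1]$. On a {\it needle} $y_0(x)<y<y_0(x)+h(x)$ put
$$
u=h^L\,G\big((y-y_0)/h\big),\qquad\mbox{so that}\qquad
\pa_y^Lu=\omega\big((y-y_0)/h\big).
$$
The function $h^LG(z/h)$ is homogeneous of degree $L$ in $(h,z)$, so its derivatives of order
$l\le L$ are $O(h^{L-l})$. Suppose that $h\le w$ and $|\nabla^lh|+|\nabla^ly_0|\le Cw/\ell^{\,l}$
for $1\le l\le L$. The chain rule gives
\be\label{needle}
|\nabla_x^Lu|\le C(w/\ell)^L .
\ee
The derivatives of $u$ of order less than $L$ vanish on the boundary of the needle, including its
tips. Needles can thus be joined without further cost.

Fix $0<\alpha<1$ and $\theta$ with $2^{-2L/(2L-1)}<\theta<1/2$. We fill a cube of side $s\ge1$ as
follows. Put $w=s/\lceil s^{1-\alpha}\rceil$, $w_j=2^{-j}w$ and $\ell_j=\theta^js/4$, and let $J$
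be the first index with $\ell_J\le1$. If $J=0$ the cube is left unfilled, with $u=0$. Otherwise let
$\varrho(x)$ be the distance of $x$ from the boundary of the base. Where $\varrho>\ell_0$, cut the
$y$ interval into needles of width $w$. In the layer $\ell_j<\varrho\le\ell_{j-1}$ choose a smooth
$\xi_j(x)$ that rises from $0$ near the inner edge to $1$ near the outer edge, with
$|\nabla^l\xi_j|\le C\ell_j^{-l}$. For $j<J$, split each interval of width $w_{j-1}$ into needles
of widths $(1-\xi_j/2)w_{j-1}$ and $\xi_jw_{j-1}/2$. For $j=J$, shrink it to one needle of width
$(1-\xi_J)w_{J-1}$. The rest of the cube, a fraction at most $C/s$, is left unfilled.

Layer $j$ occupies a fraction at most $C\theta^j$ of the cube. By (\ref{needle}), the mean of
$|\nabla_x^Lu|^2$ over the cube is at most
$$
C\sum_j\theta^j(w_j/\ell_j)^{2L}\le C(w/s)^{2L}\le Cs^{-2L(1-\alpha)} .
$$
The walls in layer $j$ are at most $Cs/w_j$ graphs with slopes at most $Cw_j/\ell_j$. The fraction
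of the cube within distance $r$ of a wall or a face is therefore at most
$$
Cr\sum_{j\le J}\big(\theta^j/w_j+1/s\big)\le Cr\,s^{-\alpha}.
$$
Here the layers thinner than $r$ are counted together, as part of a $Cr$-neighbourhood of the
faces. The two geometric series converge by the choice of $\theta$.

Now take a partition of fineness $N\le1$. In each cell take the maximal dyadic cubes of side at
least one, in a grid attached to the cell and aligned with $y$, and fill them as above. A point in
a maximal cube of side $s$ is within $Cs$ of the cell boundary. Hence the origin lies in such a cube
with probability at most $CNs$, and in no cube with probability at most $CN$. Summing over dyadic
$s\le1/N$, and bounding the larger cubes together, we get for $2L(1-\alpha)<1$
\be\label{fill}
\lan|\nabla_x^Lu|^2\ran\le CN^{2L(1-\alpha)},\qquad N'\le CN^\alpha .
\ee
Here $N'$ is the fineness of the new partition. The unfilled set has density at most $CN\log(2/N)$.

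For ii), take $y$ along a zero of $p$ of order $L$, so that $W\le C(|k_x|/|k|)^{2L}$. Let
$\omega(t)=\pm1$ according to the parity of the sum of the first $L$ binary digits of $t$. This
Prouhet pattern is an $L$-th finite difference and has the required vanishing moments. Fill the dead
leaves with $\alpha=\gamma$. Put $\chi=\pa_y^Lu$ on the needles and $\chi=1$ on the unfilled set, and
multiply $u$ and $\chi$ by an independent random sign in each cell. Since
$W k_y^{2L}\le C|k_x|^{2L}$ and $2L(1-\gamma)=\gamma$, Eq.~(\ref{fill}) gives
$$
\int W\,dS\le C\lan|\nabla_x^Lu|^2\ran+C\,\frac{\log R}{R}\le CR^{-\gamma},
\qquad n\le CR^{-\gamma}.
$$
In the examples the field $v$ can also be chosen local. For the Gauss law with $b$ along $x_1$, take
$v_1=|b|\pa_yu$ and $v_y=-|b|\pa_1u$, with the other components zero. For
$b=\sym(a\otimes{\bf e}_y)$ and $L=1$, take the strain of the displacement $au$. For
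$b={\bf e}_y\otimes{\bf e}_y$, take that of the displacement $(-\nabla_xu,\pa_yu)$.

For iii) we fill twice, with $L=1$. Each difference
$U_i-U_j=3\sym\big(({\bf e}_i-{\bf e}_j)\otimes({\bf e}_i+{\bf e}_j)\big)$ has the form
$\sym(a\otimes{\bf e}_y)$ for a suitable axis $y$. The displacement $au$ has strain
$(U_i-U_j)\pa_yu+O(|\nabla_xu|)$. Use the twinned strains of \cite{RT},
$$
V_+=\tfrac13(U_1+2U_2),\qquad V_-=\tfrac13(U_1+2U_3),\qquad V_\pm=\pm\tfrac13(U_2-U_3).
$$
First fill the dead leaves with the pair $V_\pm$, using $\omega=\pm1$ and $\alpha=3/4$. By
(\ref{fill}) the mean square error in the strain is at most $CR^{-1/2}$, and the new fineness is
$CR^{-3/4}$. Then fill the regions $V_+$ with twins of $U_1,U_2$, and the regions $V_-$ with twins of
$U_1,U_3$. Here use $\alpha=2/3$, with $\omega=2/3$ on $(0,1/3)$ and $\omega=-1/3$ on $(1/3,1)$, and
add the two displacements. The second error and the final fineness are both at most
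$C(R^{-3/4})^{2/3}=CR^{-1/2}$. The unfilled sets have density $O(R^{-3/4}\log R)$ and are assigned to
the variant $1$. Finally, in each dead leaf carry out this construction in axes turned by an
independent, uniformly chosen element of the cubic group. The state has cubic symmetry, and
$n+E\le CR^{-1/2}$.

\end{document}
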